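\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Vol}{\mathit{Vol}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sub-Laplacian eigenvalues and total curvature of contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58J35, 53C17, 32V20}
\keywords{sub-Laplacian, eigenvalue bounds, contact metric manifold, integral curvature}

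\begin{document}

\begin{abstract}
We prove that on a closed contact metric manifold of dimension $2\ell+1\ge5$ the sub-Laplacian eigenvalues of every conformal structure satisfy $\lambda_k^{\ell+1}\Vol\le C(\ell)(k+\int\rho^{\ell+1})$, where $\rho$ is the sum of the negative part of the Ricci curvature and the norm of the torsion. The dependence on $k$, the dependence on the integral, and the exponent are all optimal. In every dimension we prove Buser's inequality under an $L^p$-bound on $\rho$ for any $p>2$, and in dimension three the same hypothesis gives conformal bounds.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

\subsection{Motivation}
Let $(M,\theta,\phi,g)$ be a closed connected contact metric manifold of dimension $2\ell+1$, and let
$$
0=\lambda_1(g)<\lambda_2(g)\le\lambda_3(g)\le\ldots
$$
be the spectrum of its sub-Laplacian. Two such structures are \emph{conformal} if $\theta=e^\varphi\theta_0$ and $\phi=\phi_0$ on the contact distribution. Following Korevaar's work~\cite{Korv} on Riemannian metrics, Kokarev~\cite{GK} showed that
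\begin{equation}\label{kok}
\lambda_k(g)^{\ell+1}\Vol_g(M)\le Ck,
\end{equation}
where $C$ depends on the conformal class. The constant in the Weyl law depends only on $\ell$. This led Hassannezhad and Kokarev~\cite[Sect.~1.1]{HK} to ask how much geometry has to enter~\eqref{kok}, and whether it can be expressed by explicit quantities. They obtained the following answer for a special family of conformal classes.

\begin{theorem}[\cite{HK}]\label{t:hk}
If $g$ is conformal to a Sasakian structure $g_0$ whose Tanaka--Webster Ricci curvature is at least $-1$, then
$$
\lambda_k(g)^{\ell+1}\Vol_g(M)\le C(\ell)\bigl(\alpha_1(g_0)\,k+\Vol_{g_0}(M)\bigr).
$$
Here $\alpha_1(g_0)$ is the supremum of the ratios of volumes of Carnot--Carath\'eodory balls of radius $r\le1$ in $M$ and in the Heisenberg group.
\end{theorem}

The comparison theorems of~\cite{AL,LL} remove the factor $\alpha_1$ in dimension three and under non-negative sectional curvature. Whether a Ricci bound is enough is left open in~\cite[Sect.~5]{HK}. For other conformal classes the bounds of~\cite{HK} involve a minimal volume, which is defined by covering properties of balls rather than by curvature.

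Surfaces show what a full answer should look like. There $\lambda_k\cdot\mathit{Area}$ is at most a constant times the sum of $k$ and the genus~\cite{Ha}, and the genus is controlled by the integral of the negative part of the curvature. We prove an inequality of this form in contact geometry.

\subsection{Main results}
Let $\Ric$ be the horizontal Ricci tensor of the Tanaka--Webster--Tanno connection, and let $\tau$ be its pseudo-Hermitian torsion, see Sect.~\ref{prem}. We set
$$
\rho(x)=\max\Bigl\{0,\,-\min_{|X|=1}\Ric_x(X,X)\Bigr\}+|\tau_x|.
$$
The integral of $\rho^{\ell+1}$ is unchanged when $\theta$ is multiplied by a constant. We call it the \emph{total curvature}.

\begin{theorem}\label{t:main}
Let $(M,\theta_0,\phi_0,g_0)$ be a closed contact metric manifold of dimension $2\ell+1\ge5$. Then every structure $(\theta,\phi,g)$ conformal to it satisfies
\begin{equation}\label{main}
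\lambda_k(g)^{\ell+1}\Vol_g(M)\le C(\ell)\Bigl(k+\int_M\rho_{g_0}^{\ell+1}\,d\Vol_{g_0}\Bigr)\qquad\text{for all }k\ge1.
\end{equation}
The same bound holds for $\lambda_k(\Omega,g)^{\ell+1}\Vol_g(\Omega)$, where $\lambda_k(\Omega,g)$ are the Neumann eigenvalues of any smooth subdomain $\Omega\subset M$.
\end{theorem}

The CR structure need not be integrable, and neither the Nijenhuis tensor nor any derivative of the torsion appears. The infimum of the total curvature over a conformal class thus plays the role of the genus. The next statement says that~\eqref{main} is optimal up to the value of the constant.

\begin{theorem}\label{t:sharp}
For every $\ell\ge1$ the following hold.
\begin{itemize}
\item[(i)] There is a sequence of closed contact metric $(2\ell+1)$-manifolds, with total curvature tending to infinity, on which the reverse of~\eqref{main} holds for $g=g_0$ and all $k\ge2$, with a fixed positive constant.
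\item[(ii)] If $0<p<\ell+1$, then upper bounds for $\Vol_{g_0}(M)$ and $\int\rho_{g_0}^p$ imply no upper bound for $\lambda_2(g)^{\ell+1}\Vol_g(M)$.
\end{itemize}
\end{theorem}

A lower bound for the pseudo-Hermitian Ricci curvature alone gives no bound either, see Example~\ref{ex:tor}. For the eigenvalues of $g_0$ itself, on the other hand, the exponent need not grow with the dimension. We have the following form of Buser's inequality~\cite{Bu}, in which $\bar\rho_p(g)=(\Vol_g(M)^{-1}\int\rho_g^p)^{1/p}$.

\begin{theorem}\label{t:buser}
Let $(M,\theta,\phi,g)$ be a closed contact metric manifold of dimension $2\ell+1\ge3$, and let $p>2$. Then for all $k\ge1$
$$
\lambda_k(g)\le C(\ell,p)\Bigl(\bar\rho_p(g)+\bigl(k/\Vol_g(M)\bigr)^{1/(\ell+1)}\Bigr).
$$
\end{theorem}

In dimension three we do not reach the scale-invariant exponent $2$ in the conformal bound, but we obtain every larger one.

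\begin{theorem}\label{t:three}
If $\ell=1$ and $p>2$, then every $g$ conformal to $g_0$ satisfies
$$
\lambda_k(g)^2\Vol_g(M)\le C(p)\bigl(k+\bar\rho_p(g_0)^2\,\Vol_{g_0}(M)\bigr)\qquad\text{for all }k\ge1.
$$
\end{theorem}

Under pointwise hypotheses Theorems~\ref{t:main} and~\ref{t:three} take the following form.

\begin{cor}\label{cor}
Suppose that $g_0$ satisfies $\Ric\ge-\kappa$ and $|\tau|\le\kappa$ for some $\kappa\ge0$. Then in any dimension every $g$ conformal to $g_0$ satisfies
$$
\lambda_k(g)^{\ell+1}\Vol_g(M)\le C(\ell)\bigl(k+\kappa^{\ell+1}\Vol_{g_0}(M)\bigr).
$$
\end{cor}

Sasakian manifolds have $\tau=0$. Hence the factor $\alpha_1$ in Theorem~\ref{t:hk} can always be omitted, which settles the two questions of~\cite[Sect.~5]{HK} for the spectra of closed manifolds.

The proofs in~\cite{GK,HK,Ha} decompose $M$ into metric annuli and similar sets, as in~\cite{GNY}, and so they need covering properties of balls. Even in Riemannian geometry, the volume comparison theory for integral curvature~\cite{Ga,PW} provides these only above the scale-invariant exponent. We use no balls at all. We first show that the heat kernel based at $y$ behaves as on the Heisenberg group until the time $1/W(y)$, where $W$ is a maximal function of $\rho$. This step builds on the Bochner formulas of~\cite{BG,BW} and on the entropy formula of Perelman and Ni~\cite{Ni}. The test-functions are then square roots of heat kernels, taken at a random time. The time is chosen by running the diffusion until it has met a definite amount of curvature or of the volume of $g$. In this way the curvature is counted once, rather than once for each test-function or each scale.

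\subsection{Organisation of the paper}
Sect.~\ref{prem} recalls the connection, the commutation formulas and two maximal theorems. In Sect.~\ref{gen} we isolate three properties of the heat kernel and state the eigenvalue bounds that they imply on regular sub-Riemannian manifolds. In Sect.~\ref{contact} we verify these properties on contact manifolds, deduce the theorems above, and give examples. The general bounds are proved in Sect.~\ref{proofs}. An appendix contains a construction of initial data for the heat equation.

\section{Preliminaries and background material}\label{prem}

\subsection{Contact metric manifolds}
Let $H=\ker\theta$ and let $\xi$ be the Reeb field. Our conventions are
$$
\theta(X)=g(X,\xi),\qquad d\theta(X,Y)=g(X,\phi Y),\qquad\phi^2X=-X+\theta(X)\xi.
$$
The Reeb flow $\Phi_\beta$ preserves $H$ and the volume. The torsion $\tau$ is the symmetric endomorphism of $H$ given by $2g(\tau X,Y)=(\mathcal L_\xi g)(X,Y)$, and $|\tau|$ is its operator norm.

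Tanno's connection~\cite{Ta} is defined as follows. The field $\xi$ is parallel. For horizontal $X$ and $Y$, the derivative $\nabla_XY$ is the horizontal part of the Levi-Civita derivative, and $\nabla_\xi Y=[\xi,Y]+\tau Y$. This connection is metric, and its torsion is
$$
T(X,Y)=d\theta(X,Y)\xi,\qquad T(\xi,Y)=\tau Y.
$$
On CR manifolds it is the Tanaka--Webster connection. For an orthonormal frame $(X_i)$ of $H$ we put $\Ric(X,Y)=\sum g(R(X_i,X)Y,X_i)=g(X,\Ric\,Y)$.

We write $\nabla_b$ for the horizontal gradient. The sub-Laplacian $\Delta_b=\Div\nabla_b$ equals $\sum\nabla_i\nabla_i$, and the latter expression also defines it on sections of $H$. For such a section, $\nabla V$ denotes its covariant derivative in the horizontal directions. The following formulas are known, cf.~\cite{BW}. We derive them since we need the divergence form of the second one, and the absence of $\nabla\phi$.

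\begin{lemma}\label{l:comm}
Every smooth function $u$ satisfies
\begin{align}
\Div(\phi\nabla_bu)&=\tr(\phi\nabla\nabla_bu)=-\ell\,\xi u,\label{c1}\\
\Delta_b\xi u&=\xi\Delta_bu+2\Div(\tau\nabla_bu),\label{c2}\\
\Delta_b\nabla_bu&=\nabla_b\Delta_bu+(\Ric-\phi\tau)\nabla_bu+2\phi\nabla_b\xi u.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Put $\omega_{ij}=d\theta(X_i,X_j)$, and sum over repeated indices. Since $d\theta$ is closed, the cyclic sum of $\nabla_i\omega_{kj}$ vanishes. Contracting this sum with $\omega_{ik}$ and using $\omega_{ik}\omega_{kj}=-\delta_{ij}$, we get $\nabla_i\omega_{ij}=0$. The formulas for $T$ give
$$
\nabla_i\nabla_ju=\nabla_j\nabla_iu-\omega_{ij}\xi u,\qquad\nabla_\xi\nabla_bu=\nabla_b\xi u-\tau\nabla_bu.
$$
The first relation implies~\eqref{c1}. The second says that $[\xi,\nabla_bu]=\nabla_b\xi u-2\tau\nabla_bu$, and taking the divergence yields~\eqref{c2}. Finally, by the Ricci identity,
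$$
\nabla_i\nabla_i\nabla_ju=\nabla_j\Delta_bu+\Ric(X_j,\nabla_bu)-\omega_{ij}\nabla_\xi\nabla_iu-\omega_{ij}\nabla_i\xi u,
$$
which is~\eqref{c3}.
\end{proof}

By \emph{rescaling} we mean replacing $\theta$ with $c\theta$ for a constant $c>0$. This divides $\Delta_b$, $\xi$ and $\rho$ by $c$, and multiplies the volume by $c^{\ell+1}$.

\subsection{Heat semigroup and maximal functions}
More generally, let $(M,H,g)$ be a closed connected regular sub-Riemannian manifold with Hausdorff dimension $Q$, Popp measure $\mathcal P_g$ and intrinsic sub-Laplacian $\Delta_b$, see~\cite{HK}. Recall that $d\mathcal P_{e^\varphi g}=e^{Q\varphi/2}d\mathcal P_g$. In the contact case $Q=2\ell+2$, and we normalise $\mathcal P_g$ to be $\Vol_g$. Unmarked integrals are taken over $M$ with respect to the measure of the background metric, also written $dx$.

The semigroup $P_t=e^{t\Delta_b}$ has a smooth, positive and symmetric kernel $h_t(y,x)$. For $f\ge0$ set
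$$
\M f=\sup_{t\ge0}P_tf,\qquad\M_\xi f(y)=\sup_{b>0}\frac1{2b}\int_{-b}^bf(\Phi_\beta y)\,d\beta,
$$
the latter in the contact case. For $1<p<\infty$ both operators are bounded on $L^p$, with bounds depending only on $p$. This is Stein's maximal theorem~\cite[Ch.~III]{St} for $\M$, and Wiener's dominated ergodic theorem~\cite{Wi} for $\M_\xi$. If $f$ is continuous, then $\M_\xi f\ge f$, and $\M f$ is continuous because the family $P_tf$ is equicontinuous.

\section{Heat kernel gauges and eigenvalue bounds}\label{gen}

\begin{defn}\label{d:gauge}
Let $q>2$ and $B\ge1$. A bounded Borel function $W\ge0$ on a closed regular sub-Riemannian manifold is a \emph{$(q,B)$-gauge} if for all $y\in M$ and $t>0$
\begin{gather}
\Bigl(\int h_t(y,x)\,|\nabla_b^y\log h_t(y,x)|^q\,dx\Bigr)^{2/q}\le B\bigl(t^{-1}+W(y)\bigr),\tag{G1}\\
\int h_t(y,x)\,|\nabla_b^x\log h_t(y,x)|^2\,dx\le B\bigl(t^{-1}+W(y)\bigr),\tag{G2}\\
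\int\min\{h_t(y,x),B^{-1}t^{-Q/2}\}\,dx\le\frac1{16}\quad\text{whenever }tW(y)\le1.\tag{G3}
\end{gather}
\end{defn}

The first two conditions bound the Fisher information of the heat kernel in each of its variables. For the use of such quantities on Ricci flows see~\cite{Ba,CK}. The third condition replaces Bishop's inequality: it implies that most of the heat stays in a set of volume at most $Bt^{Q/2}$. All three are conditions at a single point $y$, and $W$ may oscillate arbitrarily.

\begin{theorem}\label{g:kor}
Let $W$ be a $(q,B)$-gauge on a closed regular sub-Riemannian manifold $(M,H,g_0)$ with $Q\ge4$. Then for every metric $g$ conformal to $g_0$, every smooth subdomain $\Omega\subseteq M$ and every $k\ge1$,
$$
\lambda_k(\Omega,g)^{Q/2}\,\mathcal P_g(\Omega)\le C(Q,q,B)\Bigl(k+\int W^{Q/2}\Bigr).
$$
\end{theorem}

For the background metric only the mean value of the gauge matters.

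\begin{theorem}\label{g:bus}
In the same setting, let $\bar W$ be the mean value of $W$. Then
$$
\lambda_k(g_0)\le C(Q,B)\Bigl(\bar W+\bigl(k/\mathcal P_{g_0}(M)\bigr)^{2/Q}\Bigr).
$$
\end{theorem}

Both theorems are proved in Sect.~\ref{proofs}.

\section{Eigenvalue bounds on contact manifolds}\label{contact}

\subsection{The curvature gauge and the proofs of Theorems~\ref{t:main}, \ref{t:buser} and~\ref{t:three}}
Let $M$ be a closed contact metric manifold. Fix $\alpha\in(2,3)$ and put $m=\alpha-1$. Define functions $\rho\le W_0\le W_1\le W_2\le W$ by
$$
W_0^\alpha=\M(\rho^\alpha),\quad W_1^\alpha=\M(W_0^\alpha),\quad W_2^\alpha=\M(W_1^\alpha),\quad W^\alpha=\M_\xi(W_2^\alpha).
$$
They all rescale in the same way as $\rho$. By the maximal theorems,
\begin{equation}\label{max}
\|W\|_p\le C(p,\alpha)\|\rho\|_p\qquad\text{for }p>\alpha.
\end{equation}

\begin{prop}\label{p:gauge}
The function $W$ is a $(2m,B)$-gauge, where $B=B(\ell,\alpha)$.
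\end{prop}

\begin{proof}[Proofs of Theorems~\ref{t:main}, \ref{t:buser} and~\ref{t:three}]
If $\ell\ge2$, take $\alpha=5/2$. Then~\eqref{max} holds for $p=\ell+1=Q/2$, and Theorem~\ref{t:main} follows from Theorem~\ref{g:kor}. For the other two statements take $2<\alpha<\min\{p,3\}$. By~\eqref{max} and H\"older's inequality, $\bar W\le C\bar\rho_p$ and $\int W^2\le C\bar\rho_p^{\,2}\Vol(M)$. It remains to apply Theorems~\ref{g:bus} and~\ref{g:kor} respectively.
\end{proof}

Proposition~\ref{p:gauge} is the combination of Lemmas~\ref{l:target}, \ref{l:source} and~\ref{l:vol} below. In their proofs $c$ and $C$ are positive constants that depend only on $\ell$ and $\alpha$, unless stated otherwise.

\subsection{A Bochner inequality}
For a positive solution of $\partial_tu=\Delta_bu$ we write
$$
V=\nabla_b\log u,\qquad a=|V|^2,\qquad v=\xi\log u,\qquad w=\partial_t\log u=\Div V+a.
$$
By~\eqref{c1},
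\begin{equation}\label{hess}
|v|+|w-a|\le C|\nabla V|.
\end{equation}
The operator $L=\Delta_b+2\nabla_V-\partial_t$ satisfies $(\Delta_b-\partial_t)(uF)=uLF$ for functions and horizontal fields $F$. We apply this to $F=V,v,w$. Since $\langle V,\phi V\rangle=0$, Lemma~\ref{l:comm} gives
\begin{equation}\label{evol}
La\ge2|\nabla V|^2-2\rho a-4\langle\nabla_bv,\phi V\rangle,\qquad uLv=2\Div(u\tau V),\qquad Lw=0.
\end{equation}
We combine $a$ and $v$ in a convex function that gives them the same weight, as rescaling does.

\begin{lemma}\label{l:boch}
There is $K=K(\ell,\alpha)\ge1$ such that the functions
$$
N=a+\sqrt{1+a^2+K^2v^2},\qquad J=\sqrt{1+w^2}
$$
satisfy
\begin{gather}
(\Delta_b-\partial_t)(uN^m)\ge u\bigl(cN^\alpha-C(1+\rho^\alpha+|w|^\alpha)\bigr)+\Div Z,\label{b1}\\
\frac d{dt}\int uN^m\le-c\int uN^\alpha+C\int u(1+\rho^\alpha),\label{b2}\\
\frac d{dt}\int uJ^m\le-c\int uJ^\alpha+C\int uN^\alpha,\label{b3}
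\end{gather}
where $Z$ is a horizontal field with $|Z|\le Cu\rho N^{\alpha-3/2}$.
\end{lemma}

\begin{proof}
Until $K$ is chosen, all constants are independent of it. Consider the function $n(a,s,e)=a+|(a,s,e)|$ on the half-space $a\ge0$ of $\mathbb R^3\setminus\{0\}$. Its Hessian is non-negative and vanishes only in the radial direction, where $dn\ne0$. Hence the Hessian of $n^m$ is positive definite, and by homogeneity it lies between $cn^{m-2}$ and $Cn^{m-2}$.

Put $\Psi(a,s)=n(a,s,1)^m$, so that $N^m=\Psi(a,Kv)$. We have $\Psi_a\ge N^{m-1}$ and $\Psi_a+|\Psi_s|\le CN^{m-1}$. Set
$$
D=N^{m-1}|\nabla V|^2+K^2N^{m-2}|\nabla_bv|^2.
$$
Since $|\nabla_ba|\le2N^{1/2}|\nabla V|$, we have
$$
|\nabla_b\Psi|\le CN^{m/2}D^{1/2},\qquad|\nabla_b\Psi_s|\le CN^{m/2-1}D^{1/2}.
$$
By the chain rule and~\eqref{evol},
$$
uL\Psi\ge u\bigl(cD-2\rho a\Psi_a-4\Psi_a|V||\nabla_bv|-2K\langle\tau V,\nabla_b\Psi_s\rangle\bigr)+\Div Z,
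$$
where $Z=2Ku\Psi_s\tau V$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{b0}
uL\Psi\ge u\bigl(cD-CK^{-2}aN^m-C\rho N^m-CK^2\rho^2N^{m-1}\bigr)+\Div Z.
\end{equation}

We estimate $aN^m$ in two ways. By~\eqref{hess} and the inequality $N\le1+2a+K|v|$,
\begin{equation}\label{p1}
aN^m\le CK\bigl(D+N^{m-1}J^2\bigr),\qquad N^\alpha\le C\bigl(aN^m+K^2D+N^{m-1}\bigr).
\end{equation}
On the other hand, integration by parts gives
$$
\int uaN^m=-\int u\bigl(N^m\Div V+\langle V,\nabla_b\Psi\rangle\bigr).
$$
Since $N\le1+2a+CK|\nabla V|$ and $a\le N$, the bracket is bounded in absolute value by $\frac12aN^m+CK(D+N^{m-1})$. Therefore
\begin{equation}\label{p2}
\int uaN^m\le CK\int u(D+N^{m-1}).
\end{equation}
Both estimates lose only one power of $K$. We fix $K$ so large that the multiple of $D$ which they produce in~\eqref{b0} is absorbed by $cD/2$. The second inequality in~\eqref{p1} and Young's inequality then give~\eqref{b1} if we use the pointwise estimate, and~\eqref{b2} if we use~\eqref{p2}.

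Finally, $Lw=0$ implies that $\frac d{dt}\int uJ^m\le-c\int uJ^{m-2}|\nabla_bw|^2$. Besides,
$$
\int uw^2J^{m-1}=\int wJ^{m-1}\Delta_bu\le C\int uJ^{m-2}|\nabla_bw|^2+C\int uaJ^m.
$$
Together with Young's inequality this proves~\eqref{b3}.
\end{proof}

\subsection{Gradient estimates for the heat kernel}

\begin{lemma}\label{l:target}
Let $u$ be a positive solution for $t>0$, with $\int u=1$ and $\int u\rho^\alpha\le\kappa^\alpha$ at all times. Then for all $t>0$
$$
\int u(a+|v|)^m\le C(t^{-1}+\kappa)^m,\qquad\frac1t\int_t^{2t}\!\!\int u(a+|v|+|w|)^\alpha\le C(t^{-1}+\kappa)^\alpha.
$$
This applies to $u=h_t(y,\cdot)$ with $\kappa=W_0(y)$. In particular, {\rm(G2)} holds.
\end{lemma}

\begin{proof}
Rescale so that $t^{-1}+\kappa=1$. Then $t\ge1$ and $\kappa\le1$. Let $E=\int u(C_1N^m+J^m)$ with a large constant $C_1$. By~\eqref{b2} and~\eqref{b3},
$$
E'\le-c\int u(N+J)^\alpha+C\le-c'E^{\alpha/m}+C.
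$$
The second bound shows that $E\le C$ from time $1$ on, whatever the initial data. Integrating the first bound over $[t,2t]$ completes the proof.
\end{proof}

We now differentiate in the base point. The divergence term in~\eqref{b1} no longer integrates to zero, and this is where we need $\alpha<3$.

\begin{lemma}\label{l:source}
For all $y$ and $t$,
$$
F(y,t):=\int h_t(y,x)\bigl(|\nabla_b^y\log h_t|^2+|\xi^y\log h_t|\bigr)^mdx\le C\bigl(t^{-1}+W_1(y)\bigr)^m.
$$
In particular, {\rm(G1)} holds with $q=2m$.
\end{lemma}

\begin{proof}
By Jensen's inequality and the semigroup property, $F$ is non-increasing in $t$. After rescaling it is therefore enough to bound $F(y,2)$ when $W_1(y)\le1$.

For each $x$ consider the solution $u(z,t)=h_t(z,x)$. Fix a smooth function $\eta\not\equiv0$ supported in $(1,2)$, with $0\le\eta\le1$, and put
$$
f(z)=\iint\eta^\alpha uN^m\,dx\,dt,\qquad n(z)=\iint\eta^\alpha uN^\alpha\,dx\,dt.
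$$
Then $F(y,2)\le Cf(y)$. The function $w=\partial_t\log h_t(z,x)$ is the same for the heat equations in $z$ and in $x$. Hence Lemma~\ref{l:target} gives
$$
\iint\eta^\alpha u|w|^\alpha\,dx\,dt\le C\bigl(1+W_0(z)^\alpha\bigr).
$$
Multiply~\eqref{b1} by $\eta^\alpha$ and integrate in $x$ and $t$. Since $\eta^\alpha+|(\eta^\alpha)'|\le C\eta^m$, the inequalities of Young and H\"older yield
$$
f-\Delta_bf\le C(1+W_0^\alpha)-cn-\Div\bar Z,\qquad|\bar Z|\le C\rho\,n^{1-3/(2\alpha)}.
$$
Apply $\int_0^\infty e^{-s}P_s\,ds$ at the point $y$, and integrate the last term by parts. As $P_s(W_0^\alpha)(y)\le1$, Young's inequality gives
$$
f(y)\le C+C\int_0^\infty e^{-s}\int h_s(y,z)\bigl(\rho(z)\,|\nabla_b^z\log h_s(y,z)|\bigr)^{2\alpha/3}dz\,ds.
$$
By H\"older's inequality with exponents $3/2$ and $3$, and by Lemma~\ref{l:target}, the inner integral has mean value at most $C(1+s^{-1})^{\alpha/3}$ on $[s,2s]$. Since $\alpha<3$, the sum over dyadic intervals converges.
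\end{proof}

As a consequence, every horizontal field $Z$ satisfies
\begin{equation}\label{div}
\|P_t\Div Z\|_1\le Ct^{-1/2}\int Y|Z|\quad\text{for }t\le4,\qquad\text{where }Y=(1+W_1)^{1/2}.
\end{equation}

\subsection{The volume estimate}
To prove (G3) we spread the initial mass along a short Reeb segment. The solution then stays almost invariant under the Reeb flow, and its entropy grows as in dimension $2\ell$. The initial data are given by the following lemma, proved in Appendix~\ref{app}.

\begin{lemma}\label{l:init}
Let $0<b\le1$, and suppose that $\int_{-1}^1|\tau|(\Phi_\beta y)\,d\beta\le2$. There exist a probability density $\chi\le C/b$ on $(-b,b)$ and smooth positive probability densities $f_\varepsilon$ on $M$, which converge weakly to $\int\chi(\beta)\delta_{\Phi_\beta y}\,d\beta$ as $\varepsilon\to0$, such that for small $\varepsilon$
$$
\int f_\varepsilon\Bigl(\varepsilon^m|\nabla_b\log f_\varepsilon|^{2m}+|\xi\log f_\varepsilon|^m+\log^-(\varepsilon^\ell f_\varepsilon)\Bigr)+\varepsilon\int|\Delta_bf_\varepsilon|\le C(\ell,\alpha,b).
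$$
\end{lemma}

\begin{lemma}\label{l:vol}
Condition {\rm(G3)} holds for some $B=B(\ell,\alpha)$.
\end{lemma}

\begin{proof}
By rescaling, assume that $t=1$ and $W(y)\le1$. Fix $b\in(0,1]$. Until the last paragraph the constants may depend on $b$. For small $\varepsilon$ put $u(s)=P_{s-\varepsilon}f_\varepsilon$, where $s\ge\varepsilon$. Since $W_2$ is continuous,
$$
\int u\,W_1^\alpha\le\int f_\varepsilon W_2^\alpha\le C
$$
at all times. Write $[F]_s=s^{-1}\int_s^{2s}\int uF$. We have
\begin{equation}\label{dy}
[Y^4]_s\le C,\qquad[(a+|v|)^\alpha]_s\le Cs^{-\alpha}\qquad\text{for }\varepsilon\le s\le2.
\end{equation}
For $s\ge2\varepsilon$ the second bound follows from Lemma~\ref{l:target}. For smaller $s$ it follows from~\eqref{b2} and Lemma~\ref{l:init}, after rescaling by $1/\varepsilon$.

We first improve the bound on $v$. By~\eqref{c2}, $(\partial_s-\Delta_b)\xi u=-2\Div(u\tau V)$. Since $|\tau|\le Y^2$, Duhamel's formula and~\eqref{div} give
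$$
\|\xi u(s)\|_1\le C+C\int_\varepsilon^s(s-r)^{-1/2}\Bigl(\int uY^3|V|\Bigr)(r)\,dr.
$$
By~\eqref{dy} and H\"older's inequality, $[Y^3|V|]_r\le Cr^{-1/2}$. Averaging the last display over $[s,2s]$, we get $[|v|]_s\le C$. Interpolation with~\eqref{dy} gives
\begin{equation}\label{v2}
[v^2]_s\le Cs^{-\alpha/(\alpha-1)},\qquad\text{where }\alpha/(\alpha-1)<2.
\end{equation}

Next, consider Ni's entropy density in dimension $2\ell$,
$$
S=u\bigl(s(a-2w)-\log(s^\ell u)\bigr).
$$
Since $Lw=0$ and $L\log u=a$, we have
$$
(\Delta_b-\partial_s)S=u\,(sLa+2\Div V+\ell/s).
$$
The inequality $2\ell|\nabla V|^2\ge(\Div V)^2$ shows that $2s|\nabla V|^2+2\Div V+\ell/s\ge0$. By~\eqref{c1}, $u\langle\nabla_bv,\phi V\rangle=\Div(uv\phi V)+\ell uv^2$. Thus~\eqref{evol} gives
$$
(\partial_s-\Delta_b)S\le su\,(2\rho a+4\ell v^2)+4s\Div(uv\phi V).
$$
By Lemma~\ref{l:init}, $\int S^+(\varepsilon)\le C$. Duhamel's formula and~\eqref{div} now give
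$$
\int_2^4\!\!\int S^+\,ds\le C+C\int_\varepsilon^4s\int u\bigl(\rho a+v^2+Y|v||V|\bigr)\,ds.
$$
The right-hand side is bounded independently of $\varepsilon$. Indeed, we have~\eqref{v2}, while $[\rho a]_s\le Cs^{-1}$ and $[Y|v||V|]_s\le Cs^{-3/2}$ by~\eqref{dy}.

Since $[|w|]_2\le C$ by Lemma~\ref{l:target}, there is $s\in[2,4]$ at which $\int u\log^-u\le C$. The integral of a concave function of $u$ is non-decreasing in time. Hence for $0<\delta<1$
$$
\int\min\{P_1f_\varepsilon,\delta\}\le\int\min\{u(s),\delta\}\le\sqrt\delta+\int_{\{u(s)<\sqrt\delta\}}u(s)\le\sqrt\delta+\frac C{\log(1/\delta)}.
$$

As $\varepsilon\to0$, the functions $P_1f_\varepsilon$ converge uniformly to $\int\chi(\beta)h_1(\Phi_\beta y,\cdot)\,d\beta$. By Lemma~\ref{l:source}, the $L^1$-distance from this limit to $h_1(y,\cdot)$ is at most
$$
C_0\int_{-b}^b\bigl(1+W_1(\Phi_\beta y)\bigr)\,d\beta\le4C_0b,
$$
where $C_0$ does not depend on $b$. We choose first $b$ and then $\delta=1/B$ small.
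\end{proof}

\subsection{Expanding covers and the proof of Theorem~\ref{t:sharp}}
The examples come from a sub-Riemannian form of an argument of Brooks~\cite{Br}.

\begin{lemma}\label{l:exp}
Let $M$ be a closed contact metric manifold whose fundamental group maps onto a non-abelian free group. Then there are $c>0$ and covers $M_i$ of degrees $d_i\to\infty$ such that $\lambda_k(M_i)^{\ell+1}\Vol(M_i)\ge c(k+d_i)$ for all $i$ and all $k\ge2$.
\end{lemma}

\begin{proof}
Here the constants depend on $M$. Let $\Sigma\ni1$ be a finite symmetric generating set of $\pi_1(M)$. There are finite quotients $G_i$ of $\pi_1(M)$ whose Cayley graphs form an expander family~\cite{Lu1}. Identify the corresponding covers with $G_i\times\mathcal D$, where $\mathcal D$ is a bounded fundamental domain in the universal cover.

The heat kernel of $M_i$ dominates that of the universal cover. At time $1$ it is therefore at least $c$ between $\{\gamma\}\times\mathcal D$ and $\{\gamma\sigma\}\times\mathcal D$ for all $\sigma\in\Sigma$. By expansion, every $f$ with mean zero satisfies
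$$
\langle f,f-P_1f\rangle=\frac12\iint h_1(x,y)\bigl(f(x)-f(y)\bigr)^2\ge c\|f\|_2^2.
$$
Hence $\lambda_k(M_i)\ge c$ for $k\ge2$. Further, the heat trace of $M_i$ is at most $d_i$ times that of $M$. By the Weyl law on $M$, it is at most $Cd_it^{-\ell-1}$ for $t\le1/c$. Taking $t=1/\lambda_k(M_i)$, we get $k\le Cd_i\lambda_k(M_i)^{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
There is a closed hyperbolic $(\ell+1)$-manifold whose fundamental group maps onto a non-abelian free group~\cite{Lu2}. Let $M$ be its unit tangent bundle with the Liouville form and any compatible $\phi$. The total curvature of $M_i$ is $d_i$ times that of $M$, which is positive by Corollary~\ref{cor} and Lemma~\ref{l:exp}. This proves (i).

For (ii), choose $\phi$ to be the standard structure of the Heisenberg group in a Darboux chart, where $\theta=dt+\frac12\sum(y^jdx^j-x^jdy^j)$. Fix $i$ and one lift of the chart to $M_i$. Consider the forms $\theta_\varepsilon=\varepsilon^2F_\varepsilon\theta$, where
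$$
F_\varepsilon=\bigl(t^2+(\varepsilon^2+|z|^2/4)^2\bigr)^{-1}
$$
on a fixed neighbourhood $O$ of the origin, and $\log F_\varepsilon$ stays bounded in $C^\infty$ outside $O$. A dilation and the Cayley transform identify $(O,\theta_\varepsilon)$ with a subset of a standard sphere of fixed size. So $\rho=0$ on $O$, and the volume of $O$ is at most $C(\ell)$. Outside $O$ we have $\rho=O(\varepsilon^{-2})$, and the volume is $O(\varepsilon^{2\ell+2})$. Thus each $M_i$ is conformal to a structure with $\Vol\le C(\ell)+1$ and $\int\rho^p\le1$.
\end{proof}

\begin{ex}[The role of the torsion]\label{ex:tor}
The manifold $M$ above is locally homogeneous, with Lie algebra $\mathfrak{so}(1,\ell+1)=\mathfrak{so}(\ell)\oplus\mathbb R\xi\oplus H$. Declare orthonormal the standard basis $X_i,Y_i$ of $H$, which satisfies
$$
[\xi,X_i]=-Y_i,\quad[\xi,Y_i]=-X_i,\quad[X_i,Y_j]=\delta_{ij}\xi,\quad[X_i,X_j]=-[Y_i,Y_j]\in\mathfrak{so}(\ell).
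$$
Tanno's connection is then the canonical connection of this decomposition, so $\phi$ is parallel and $|\tau|=1$. The Ricci tensor equals $1-\ell$ on the $X_i$ and $\ell-1$ on the $Y_i$. Its $\phi$-invariant part, the pseudo-Hermitian Ricci tensor, vanishes, and for $\ell=1$ the connection is flat. Nevertheless $\lambda_2^{\ell+1}\Vol$ is unbounded on the covers of $M$.
\end{ex}

The convexity in Lemma~\ref{l:boch} requires $\alpha>2$, and this is what keeps Theorem~\ref{t:three} from the endpoint.

\begin{quest}
Does inequality~\eqref{main} hold in dimension three?
\end{quest}

\section{Proofs of Theorems~\ref{g:kor} and~\ref{g:bus}}\label{proofs}

In this section constants depend only on $Q$, $q$ and $B$. We write
$$
I(y,t)=\int h_t(y,x)\,|\nabla_b^y\log h_t(y,x)|^2\,dx\le B\bigl(t^{-1}+W(y)\bigr).
$$

\subsection{Overlapping test-functions and the proof of Theorem~\ref{g:bus}}
Instead of functions with disjoint supports we use a continuous family, in the spirit of Kr\"oger~\cite{Kr}.

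\begin{lemma}\label{l:spec}
Let $\nu$ be a probability measure, and let $\mathcal E$ be a closed non-negative form on $L^2(\nu)$ with discrete spectrum $\lambda_1\le\lambda_2\le\ldots$ Let functions $\psi_o$ in its domain and sets $E_o$ depend measurably on a point $o$ of a measure space. Suppose that for some $\epsilon>0$
\begin{itemize}
\item[(a)] $\int\psi_o(y)^2\,do=1$ for all $y$;
\item[(b)] $\int1_{E_o}(y)\psi_o(y)^2\,do\ge\epsilon$ on a set of $\nu$-measure at least $1/2$;
\item[(c)] $\nu(E_o)\le\epsilon/(64k)$ for all $o$.
\end{itemize}
Then $\lambda_k\le16\epsilon^{-1}\int\mathcal E(\psi_o)\,do$.
\end{lemma}

\begin{proof}
Assume that $\lambda_k>0$. Let $\Pi$ be the projection onto the first $k-1$ normalised eigenfunctions. The sum of their squares is at most $4k$ on a set $M'$ of measure at least $3/4$, and there $|\Pi\psi|^2\le4k\|\psi\|^2$. Since $\|\psi-\Pi\psi\|^2\le\mathcal E(\psi)/\lambda_k$, we obtain
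$$
\frac\epsilon4\le\int\|1_{E_o\cap M'}\psi_o\|^2\,do\le\frac\epsilon8+\frac2{\lambda_k}\int\mathcal E(\psi_o)\,do.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g:bus}]
Let $\nu$ be the normalised Popp measure, and define $t$ by
$$
t^{-1}=2\bar W+\bigl(128Bk/\mathcal P_{g_0}(M)\bigr)^{2/Q}.
$$
For $x\in M$ take $\psi_x=h_t(\cdot,x)^{1/2}$ and $E_x=\{h_t(\cdot,x)\ge B^{-1}t^{-Q/2}\}$. The volume of $E_x$ is at most $Bt^{Q/2}$, and $\nu\{tW\le1\}\ge1/2$. By (G3), Lemma~\ref{l:spec} applies with $\epsilon=1/2$. It gives $\lambda_k\le8\int I(y,t)\,d\nu\le8B(t^{-1}+\bar W)$.
\end{proof}

\subsection{The choice of scale}
Let $\mu$ be a non-zero measure on $M$ with bounded density. Put
$$
U=\M W+\bigl(\mu(M)/\mathcal P_{g_0}(M)\bigr)^{2/Q}.
$$
Choose $t_0>0$ so small that $t_0U\le1$ and the density of $\mu$ is at most $t_0^{-Q/2}$. Let $t_j=2^jt_0$, and let $X_j$ be the position at time $t_j$ of the diffusion generated by $\Delta_b$. The symbols $\PP_y$ and $\E_y$ refer to the diffusion started at $y$.

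We define sets $S_1,S_2,\ldots$ inductively, by a discrete variant of Root's barrier~\cite{Ro}. Let $f_j$ be the density of the measure
$$
\int\PP_y\bigl(X_j\in\cdot\,,\ X_i\notin S_i\text{ for }1\le i<j\bigr)\,d\mu(y),
$$
and let $S_j=\{f_j>t_j^{-Q/2}\}$. A path has at most one first visit to these sets, so
$$
\sum_jt_j^{-Q/2}\,\mathcal P_{g_0}(S_j)\le\sum_j\int_{S_j}f_j\le\mu(M).
$$
Together with the maximal theorem, this shows that $U_1=U+\sup_jt_j^{-1}1_{S_j}$ satisfies
\begin{equation}\label{U1}
\int U_1^{Q/2}\le C\Bigl(\mu(M)+\int W^{Q/2}\Bigr).
\end{equation}

For $j\ge1$ define
$$
a_j=\min\{1,\,t_jU+1_{S_j}\},\qquad A_j=\sum_{i=1}^ja_i(X_i),\qquad A_0=0.
$$
Note that $a_j\le\min\{1,t_jU_1\}$, and that $a_j\equiv1$ for large $j$. Let $\Gamma(r)=(r/(1+r))^3$, and put
$$
\kappa_j(y)=\E_y\bigl[\Gamma(A_{j+1})-\Gamma(A_j)\bigr],\qquad j\ge0.
$$
These functions are smooth and positive, and their sum is $1$. Our test-functions are
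$$
\psi_{j,x}(y)=\bigl(\kappa_j(y)\,h_{t_j}(y,x)\bigr)^{1/2},\qquad j\ge0,\ x\in M.
$$
They satisfy condition (a) of Lemma~\ref{l:spec}.

\subsection{The energy of the test-functions}

\begin{lemma}\label{l:energy}
There is a function $G$ with $\int G^{Q/2}\le C\int U_1^{Q/2}$ such that
$$
\sum_j\int|\nabla_b\psi_{j,x}(y)|^2\,dx\le CG(y).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the function $G$.} For $i\ge1$ put
$$
b_i(y)=t_i\int h_{t_i}(y,x)\,|\nabla_b^y\log h_{t_i}|^2\,a_i(x)^2\,dx.
$$
We set $G=U_2+U_3$, where
$$
U_2=\bigl(\M(U_1^{3/2})\bigr)^{2/3},\qquad U_3=\sup_i\,t_i^{-1}b_i^{2/3}\,1_{\{t_iW\le1\}}.
$$
Since $Q>3$, the maximal theorem gives the required bound for $U_2$.

If $t_iW(y)\le1$, then $t_iI(y,t_i)\le2B$, and H\"older's inequality gives
$$
b_i(y)^{Q/3}\le Ct_i\int h_{t_i}(y,x)\,|\nabla_b^y\log h_{t_i}|^2\,a_i(x)^{2Q/3}\,dx.
$$
We integrate in $y$ and apply (G2) at the point $x$, using the symmetry of the kernel:
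$$
\int_{\{t_iW\le1\}}b_i^{Q/3}\le C\int a_i^{2Q/3}(1+t_iW)\le C\int\min\bigl\{(t_iU_1)^{2Q/3},\,t_iU_1\bigr\}.
$$
Multiply by $t_i^{-Q/2}$ and sum over $i$. As $1<Q/2<2Q/3$, we get $\int U_3^{Q/2}\le C\int U_1^{Q/2}$.

Now fix $y$ with $G=G(y)<\infty$, and let $n\ge1$ be the least index with $t_nG>1$. Below, $a_i$ stands for $a_i(X_i)$, and norms are taken with respect to $\PP_y$. We have $\|a_i\|_{3/2}\le t_iG$, which is at most $2^{i+1-n}$ for $i<n$. Since $a_i\le1$, it follows that
\begin{equation}\label{mom}
\|A_{n-1}\|_p\le\sum_{i<n}2^{(i+1-n)/p}\le C(p)\qquad\text{for all }1\le p<\infty.
\end{equation}

\emph{Step 2: the gradient of the heat kernel.} For $j\le n-2$ we have $\kappa_j\le\E_yA_{j+1}^{3/2}\le(4t_jG)^{3/2}$. For $j\ge n-1$ we have $t_j^{-1}\le2G$. Hence
\begin{equation}\label{en1}
\sum_j\kappa_jI(y,t_j)\le BW(y)+B\sum_j\kappa_j/t_j\le CG.
\end{equation}

\emph{Step 3: the gradient of $\kappa_j$.} Let $Z\in H_y$ be a unit vector, and put $s_i=Z^y\log h_{t_i}(y,X_i)$. By the Markov property,
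\begin{equation}\label{score}
Z\,\E_yF=\E_y[s_iF]\quad\text{for every bounded function $F$ of }X_i,X_{i+1},\ldots
\end{equation}
Let $(c_j)$ be a finitely supported sequence. Define a random step function by $c(r)=c_j$ for $A_j<r\le A_{j+1}$. Let $\gamma=\Gamma'=3r^2(1+r)^{-4}$, extended by zero to $r<0$, and put
$$
F_i=\int_0^\infty c(r)\,\gamma(r-A_{i-1})\,dr,\qquad R^2=\int_0^\infty c(r)^2\gamma(r)\,dr.
$$
Then $F_i$ depends only on $X_i,X_{i+1},\ldots$, and
$$
\E_yF_1=\sum c_j\kappa_j,\qquad\E_yR^2=\sum c_j^2\kappa_j.
$$
We have $\gamma(r-A)\le(1+A)^4\gamma(r)$ for $A\ge0$, and $\int_0^\infty\gamma'^2/\gamma<\infty$. By the Cauchy--Schwarz inequality,
$$
|F_n|\le R\,(1+A_{n-1})^2,\qquad|F_i-F_{i+1}|\le CR\,a_i(1+A_i)^2.
$$
Apply~\eqref{score} to each term of $F_1=F_n+\sum_{i<n}(F_i-F_{i+1})$. Since the sequence $(c_j)$ is arbitrary, we obtain
\begin{equation}\label{en2}
\Bigl(\sum_j\frac{(Z\kappa_j)^2}{\kappa_j}\Bigr)^{1/2}\le\|s_n(1+A_{n-1})^2\|_2+C\sum_{i<n}\|s_ia_i(1+A_i)^2\|_2.
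\end{equation}

By (G1), $\|s_n\|_q^2\le2BG$. As $q>2$, inequality~\eqref{mom} shows that the first term is at most $CG^{1/2}$. For $i<n$ we have $\|s_i\|_q^2\le2B/t_i$ and $t_i\E_y[s_i^2a_i^2]\le b_i(y)\le(t_iG)^{3/2}$. Therefore
$$
\E_y\bigl[s_i^2a_i^2(1+A_i)^4\bigr]\le\bigl(\E_y[s_i^2a_i^2]\bigr)^{4/5}\bigl(\E_y[s_i^2(1+A_i)^{20}]\bigr)^{1/5}\le CG\,(t_iG)^{1/5}.
$$
The sum in~\eqref{en2} is thus dominated by a geometric series, and is at most $CG^{1/2}$. Summing over an orthonormal basis of $H_y$ gives $\sum_j|\nabla_b\kappa_j|^2/\kappa_j\le CG$. Together with~\eqref{en1}, this proves the lemma.
\end{proof}

\subsection{The localisation of the test-functions}
The chosen time may be much larger than $1/W(y)$, so we cannot use (G3) at $y$. We use it at a later point of the path, and return to $y$ by an entropy estimate.

\begin{lemma}\label{l:loc}
There are $\delta=\delta(B)>0$ and sets $E_{j,x}$ with $\mu(E_{j,x})\le1/\delta$ such that
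$$
\sum_j\int1_{E_{j,x}}(y)\,\psi_{j,x}(y)^2\,dx\ge\frac1{64}\qquad\text{for all }y\in M.
$$
\end{lemma}

\begin{proof}
Let $\mathcal A_j$ be the event $\{A_j<1\}$. On it we have $X_i\notin S_i$ and $a_i(X_i)=t_iU(X_i)$ for $1\le i\le j$. Let $\bar h_j(y,x)\le h_{t_j}(y,x)$ be the density of $\PP_y(X_j\in\cdot\,,\mathcal A_j)$. By the choice of $S_j$, or of $t_0$ when $j=0$,
$$
\int\bar h_j(y,x)\,d\mu(y)\le t_j^{-Q/2}.
$$
Hence the sets $E_{j,x}=\{y:\bar h_j(y,x)\ge\delta t_j^{-Q/2}\}$ have measure at most $1/\delta$.

Fix $y$, and let $j_*$ be the largest index with $\PP_y(\mathcal A_{j_*})\ge1/2$. Then
$$
\sum_{j\le j_*}\kappa_j(y)=\E_y\Gamma(A_{j_*+1})\ge\tfrac12\Gamma(1)=\tfrac1{16}.
$$
It is therefore enough to show that for a suitable $\delta$
\begin{equation}\label{claim}
\PP_y\bigl(\bar h_j(y,X_j)\ge\delta t_j^{-Q/2}\bigr)\ge1/4\qquad\text{for all }j\le j_*.
\end{equation}
For $j=0$ this follows from (G3), so let $j\ge1$.

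Put $t_{-1}=0$ and $X_{-1}=y$, and let $\mathcal A_{-1}$ be the sure event. For $-1\le i<j$, the conditional density of $X_j$ given the path up to time $t_i$ is $m_i=h_{t_j-t_i}(X_i,\cdot)$. Positive solutions of the heat equation satisfy $(\Delta_b-\partial_t)(u\log u)=|\nabla_bu|^2/u$. Applying this to $h_t(\cdot,x)$ and integrating in $x$, we get for $i\le j-2$
\begin{align*}
\E_y\Bigl[\log\frac{m_{i+1}(X_j)}{m_i(X_j)}\Bigm|X_i\Bigr]&=\int_0^{t_{i+1}-t_i}P_s\bigl[I(\cdot,t_j-t_i-s)\bigr](X_i)\,ds\\
&\le B\,(t_{i+1}-t_i)\bigl(2/t_j+U(X_i)\bigr).
\end{align*}
Let $\iota$ be the smaller of $j-1$ and the first index $i$ with $A_i\ge1$. This is a stopping time. Put $\Lambda=m_\iota(X_j)/h_{t_j}(y,X_j)$. Multiply the last inequality by $1_{\mathcal A_i}$, take expectations, and sum over $-1\le i\le j-2$. The terms with $2/t_j$ contribute at most $B$. The terms with $U$ contribute at most $2B$ for $i=-1,0$, and at most $B$ for all $i\ge1$ together. Thus
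$$
\E_y\log\Lambda\le4B.
$$
Since $\E_y\Lambda^{-1}=1$, it follows that $\E_y\log^+\Lambda\le4B+1$.

We now remove three events from $\mathcal A_j$.
\begin{itemize}
\item[-] The event $\Lambda>\Lambda_0=e^{16(4B+1)}$ has probability at most $1/16$.
\item[-] On $\mathcal A_{j-1}$ we have $\iota=j-1$ and $t_{j-1}W(X_{j-1})\le1$. Also $t_j-t_{j-1}=t_{j-1}$. By (G3), the part of $\mathcal A_{j-1}$ where $m_{j-1}(X_j)<B^{-1}t_j^{-Q/2}$ has probability at most $1/16$.
\item[-] The part of $\mathcal A_j$ where $\bar h_j(y,X_j)<h_{t_j}(y,X_j)/8$ has probability at most $1/8$.
\end{itemize}
What remains has probability at least $1/4$, and on it $\bar h_j(y,X_j)\ge(8B\Lambda_0)^{-1}t_j^{-Q/2}$. This proves~\eqref{claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{g:kor}}
Write $g=e^\varphi g_0$, and let $\nu$ be the restriction of $\mathcal P_g$ to $\Omega$, normalised to have mass $1$. The numbers $\lambda_k(\Omega,g)$ are the eigenvalues in $L^2(\nu)$ of the form
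$$
\mathcal E(\psi)=\mathcal P_g(\Omega)^{-1}\int_\Omega|\nabla_b\psi|_{g_0}^2\,e^{(Q/2-1)\varphi}\,d\mathcal P_{g_0}.
$$
Apply the construction above to $\mu=64^2\delta^{-1}k\,\nu$. By Lemma~\ref{l:loc}, the functions $\psi_{j,x}$ satisfy the hypotheses of Lemma~\ref{l:spec} with $\epsilon=1/64$. Lemma~\ref{l:energy} and H\"older's inequality give
$$
\lambda_k(\Omega,g)\le\frac C{\mathcal P_g(\Omega)}\int_\Omega G\,e^{(Q/2-1)\varphi}\le C\,\mathcal P_g(\Omega)^{-2/Q}\Bigl(\int U_1^{Q/2}\Bigr)^{2/Q}.
$$
Since $\mu(M)\le Ck$, the theorem follows from~\eqref{U1}.\qed

\appendix
\section{Proof of Lemma~\ref{l:init}}\label{app}

For small $z\in H_y$ and $|\beta|\le1$ put $\Xi(z,\beta)=\Phi_\beta(\exp_yz)$. This map is a local diffeomorphism, and we pull the structure back by it. Then $\xi=\partial_\beta$, and the volume form is $(1+O(|z|))\,dz\,d\beta$. The Reeb flow changes the logarithm of the length of a horizontal vector at a rate at most $|\tau|$. Hence a unit horizontal vector at $(z,\beta)$ has $z$-component of length at most $e^2+O(|z|)$, and $\beta$-component $O(|z|)$. The error terms may depend on $M$, but they disappear as $\varepsilon\to0$.

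Fix probability densities $\zeta$ on the unit ball of $H_y$ and $\chi_1$ on $(-1,1)$ that are sixth powers of smooth compactly supported functions. Put $\chi(\beta)=b^{-1}\chi_1(\beta/b)$ and
$$
\tilde f_\varepsilon(z,\beta)=\varepsilon^{-\ell}\,\zeta(z/\sqrt\varepsilon)\,\chi(\beta).
$$
Since $2m<6$, the integrals of $\zeta|\nabla\log\zeta|^{2m}$ and $\chi|\chi'/\chi|^{2m}$ are finite. Moreover, $\varepsilon|\Delta_b\tilde f_\varepsilon|\le C\varepsilon^{-\ell}$ for small $\varepsilon$, and the support of $\tilde f_\varepsilon$ has volume at most $C\varepsilon^\ell$. So $\tilde f_\varepsilon$ satisfies the required bounds on the domain of $\Xi$.

Finally, set
$$
f_\varepsilon(x)=c_\varepsilon\Bigl(\varepsilon+\sum_{\Xi(z,\beta)=x}\tilde f_\varepsilon(z,\beta)\Bigr),
$$
where $c_\varepsilon\to1$ makes the integral equal to $1$. The sum is finite, and $f_\varepsilon$ is smooth and positive with the stated weak limit. The three integrands that contain derivatives are convex and homogeneous of degree one in $f$, hence subadditive. The integrand $f\log^-(\varepsilon^\ell f)$ is subadditive because $\log^-$ is non-increasing. The added constant contributes $o(1)$, and so the bounds pass to $f_\varepsilon$.\qed

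\end{document}
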